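# FIBERED KNOTS OF TRANSLATION DISTANCE THREE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every closed, oriented 3-manifold contains infinitely many hyperbolic fibered knots whose monodromies have translation distance exactly three, in both the arc complex and the arc-and-curve complex. This disproves Schleimer's conjecture that the distance is at most two in the 3-sphere, and shows that Cengiz's upper bound is sharp.

## 1. Introduction

A fibered knot is described by its fiber $F$ and its monodromy $h$, and much of its topology can be read from the way $h$ moves arcs. An essential arc $\alpha$ is *clean* if $\alpha$ and $h(\alpha)$ have disjoint interiors, and *once-unclean* if their interiors meet once. In $S^3$, such arcs account for all non-nugatory generalized crossing changes between fibered knots of equal genus [BIRS]. Ishihara and Rathbun [IR] used them to classify generalized crossing changes between genus one fibered knots in all 3-manifolds.

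Let $\mathcal A(F)$ be the arc complex of $F$ and $\mathcal{AC}(F)$ its arc-and-curve complex. The *translation distances* $d_{\mathcal A}(h)$ and $d_{\mathcal{AC}}(h)$ are the least distances by which $h$ moves a vertex of these complexes. Thus $d_{\mathcal{AC}}(h)\le d_{\mathcal A}(h)$, and both are at most one if there is a clean arc. For a closed, connected, oriented 3-manifold $M$, let $t(M)$ be the supremum of $d_{\mathcal{AC}}(h)$ over all fibered knots of positive genus in $M$.

**Conjecture** (Schleimer; see [Tho], [Ce]). *The number $t(M)$ is finite for every $M$, and $t(S^3)=2$.*

Saito and Yamamoto [SY] showed that Murasugi sums have translation distance at most two. Thompson [Tho] obtained the same bound for knots in $S^3$ with lens space surgeries. Stas [St] bounded the translation distance in terms of essential surfaces. The strongest general result is due to Cengiz [Ce]. He proved that $t(S^3)\le 3$, and he bounded the distance in any $M$ for knots of genus at least two that do not induce a minimal genus Heegaard splitting. In this paper we show that the conjectured value of $t(S^3)$ is incorrect.

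**Theorem 1.1.** *Let $M$ be a closed, connected, oriented 3-manifold. For every sufficiently large $\gamma$, there are infinitely many inequivalent hyperbolic fibered knots of genus $\gamma$ in $M$ whose monodromies satisfy*
$$d_{\mathcal A}(h)=d_{\mathcal{AC}}(h)=3.$$
*Their stable translation distances also equal $3$. Moreover:*

1. *If $\xi$ is a positive tight contact structure on $M$, the knots may be chosen to support $\xi$.*
2. *If $M=S^3$, every $\gamma\ge 48$ occurs, with $h$ a product of $2\gamma$ right-handed Dehn twists.*

This settles the conjecture as follows.

**Corollary 1.2.** *We have $t(S^3)=3$, and $3\le t(M)<\infty$ for every $M$.*

The lower bounds are the new content. Finiteness is a short deduction from [Ce], [FS] and [FKP]. We do not address finiteness for the arc complex alone, which is the formulation in [St].

The knots of Theorem 1.1 admit none of the usual decompositions of a fiber.

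**Corollary 1.3.** *Let $K\subset S^3$ be a knot of genus $\gamma$ from Theorem 1.1.*

1. *Every essential arc in the fiber crosses its image at least $2\gamma-2$ times. In particular, none is clean or once-unclean.*
2. *The fiber is not a nontrivial Murasugi sum.*
3. *No non-nugatory generalized crossing change turns $K$ into a fibered knot of genus $\gamma$.*

Melvin and Morton [MeMo] found fibered knots that are not plumbings of Hopf bands. Non-destabilizable open books for the tight 3-sphere appear in [BEV] and [EL]. Etnyre and Li [EL, Question 1.3] asked whether there are any with pages of genus one. If the binding is allowed to be disconnected, our construction provides them.

**Theorem 1.4.** *For every $\gamma\ge1$, the tight contact structure on $S^3$ is supported by an open book with pages of genus $\gamma$ and translation distance $3$. These open books do not destabilize.*

Our construction resembles the method of [IR]: use an arc to factor the monodromy, and then identify the manifold by surgery on curves in pages. Given a clean, alternating arc $\kappa$, their Lemma 3.3 splits $h$ into a map fixing $\kappa$ and one Dehn twist along a curve crossing $\kappa$ once. The fixed arc sweeps out a sphere, and the twist is a surgery that cancels this sphere.

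The cancellation needs only the sphere, not the fixed arc. We use a sphere with six saddles, on which every arc is replaced three times during one circuit of the pages. We take three such spheres and cancel them by complicated curves on three different pages. The manifold does not depend on the curves, but a path from a vertex to its image must now make all three replacements.

Section 2 fixes notation. In Section 3 we construct the spheres and the monodromies and identify the manifolds, proving Theorems 1.1 and 1.4. In Section 4 we prove Corollaries 1.2 and 1.3.

## 2. Definitions and Background

### 2.1. Automorphisms and open books

Let $F$ be a compact, connected, oriented surface with boundary. An *automorphism* of $F$ is a homeomorphism fixing $\partial F$ pointwise. We write $D_c$ for the right-handed Dehn twist along $c$. For an automorphism $g$, put
$$E(F,g)=(F\times[0,1])/(x,1)\sim(g(x),0).$$
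Filling each boundary torus so that the loops $\{x\}\times S^1$ bound disks gives the closed manifold $M(F,g)$ of the *open book* $(F,g)$. Its pages are $F_t=F\times\{t\}$.

To *reglue along $F_t$ by $\varphi$*, where $0<t<1$, we cut along $F_t$ and identify $x$ on the lower side with $\varphi(x)$ on the upper side. The result is identified with $E(F,g\varphi)$ by the identity below $F_t$ and by $\varphi^{-1}\times\mathrm{id}$ above it.

We use the following standard facts; see [Et].

- Regluing by $D_c$ is surgery on $c\subset F_t$ with coefficient $-1$ relative to the page. If $c$ is homologically nontrivial in $F$, the supported contact structure changes by Legendrian surgery on a Legendrian realization of $c$.
- Suppose $r$ is a nonseparating arc, $g$ is supported in the surface $F'$ obtained by cutting along $r$, and $c$ crosses $r$ once. Then $(F,gD_c)$ is a *positive stabilization* of $(F',g)$. The two open books give the same manifold and contact structure.
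- A boundary connected sum of open books gives the connected sum of the manifolds and of the contact structures.
- Every closed, oriented 3-manifold has an open book with connected binding and pages of positive genus. It can be chosen to support any given positive contact structure.

### 2.2. The arc-and-curve complex

The vertices of $\mathcal{AC}(F)$ are the isotopy classes of essential arcs and of essential, non-peripheral simple closed curves. Endpoints of arcs may slide along $\partial F$. Two vertices span an edge of length one if they have disjoint representatives. The arcs span $\mathcal A(F)$.

In either complex, the *stable translation distance* is $\bar d(h)=\lim_{q\to\infty} d(v,h^q(v))/q$. We have
$$\bar d_{\mathcal{AC}}\le d_{\mathcal{AC}}\le d_{\mathcal A},\qquad \bar d_{\mathcal{AC}}\le\bar d_{\mathcal A}\le d_{\mathcal A}.\tag{2.1}$$

We need two facts about a surface $Z$ with $\chi(Z)\le-3$. First, distance in $\mathcal{AC}(Z)$ is bounded by intersection number:
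$$d(x,y)\le 2\,i(x,y)+1.\tag{2.2}$$
For two curves this is [MM1, Lemma 2.1]. For two arcs, the unicorn paths of [HPW] give $d\le i+1$. If $x$ is an arc crossing a curve $y$, follow $x$ to its first crossing, go around $y$, and return. This gives an essential arc disjoint from $y$ that crosses $x$ fewer times, so the mixed case follows.

Second, if $f$ is a pseudo-Anosov map of $Z$, then for any vertices $x,y$,
$$d(x,f^n(y))\to\infty\quad\text{as }n\to\infty.\tag{2.3}$$
This holds in the curve complex [MM1, Proposition 4.6], whose inclusion in $\mathcal{AC}(Z)$ is a quasi-isometry [MM2, Lemma 2.2].

### 2.3. Subsurfaces

Give $F$ a hyperbolic metric with geodesic boundary. Represent vertices by closed geodesics or by geodesic arcs orthogonal to $\partial F$. These representatives intersect minimally.

A *subsurface* will mean a compact, connected, embedded surface $Z\subsetneq F$ with geodesic boundary and $\chi(Z)\le-3$. Its *frontier* is $\operatorname{fr}Z=\partial Z\smallsetminus\partial F$. Images of subsurfaces under automorphisms are always straightened.

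For a vertex $v$, let $m(v,Z)$ be the number of components of $v\cap(Z\smallsetminus\operatorname{fr}Z)$. We say that $v$ *misses* $Z$ if $m(v,Z)=0$. The closures of these components give a set $\pi_Z(v)$ of vertices of $\mathcal{AC}(Z)$. For a multicurve, $\pi_Z$ is the union over its components.

Both $m$ and $\pi$ are natural under automorphisms, and
$$i(v,\operatorname{fr}Z)\le 2\,m(v,Z).\tag{2.4}$$
If $v$ and $w$ are adjacent, then $\pi_Z(v)\cup\pi_Z(w)$ has diameter at most one.

## 3. Translation Distance Three

In this section we first build an open book containing three suitable spheres. We then add three Dehn twists to its monodromy and compute the translation distance. Finally, we identify the resulting manifold.

### 3.1. Spheres and arc systems

Put $t_i=i/4$ for $i=1,2,3$. A *sphere system* for $(F,g)$ consists of a set $X\subset\partial F$ of 24 points and three disjoint eight-holed spheres $P_1,P_2,P_3$, properly embedded in $E(F,g)$, with total boundary $X\times S^1$. We require $P_1\cup P_2\cup P_3$ to meet each $F_{t_i}$ transversely in a union $A_i$ of twelve arcs. Regard $A_i$ as a subset of $F$, and put $A_4=g^{-1}(A_1)$. For $x\in X$, let $a_i(x)$ be the arc of $A_i$ ending at $x$. We also require, for $i=1,2,3$:

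- **(S1)** The surface $F$ cut along $A_i$ is connected.
- **(S2)** No arc of $A_i$ has the same pair of endpoints as an arc of $A_{i+1}$.
- **(S3)** For each $x\in X$, the arcs $a_i(x)$ and $a_{i+1}(x)$ can be isotoped to be disjoint.

Two operations preserve a sphere system.

- **(O1)** Attach a 1-handle to $F$ away from $X$ and extend $g$ by the identity, or take a boundary connected sum with another open book away from $X$.
- **(O2)** Reglue along $F_{t_i}$ by an automorphism $\varphi$ supported away from $A_i$.

This is clear for (O1). Under (O2) the surfaces $P_j$ glue back together unchanged. In the new coordinates, $A_j$ is unchanged for $j\le i$ and becomes $\varphi^{-1}(A_j)$ for $i\le j\le4$. Each pair $(A_j,A_{j+1})$ is therefore moved by a single automorphism, and (S1)–(S3) persist.

We describe the basic sphere by its intersections with the pages, as in the theory of open book foliations [IK]. Let $\Delta$ be a round disk with boundary points $1,\dots,8$ in cyclic order. Suppose a family of disjoint chords contains two opposite sides of an inscribed quadrilateral, and no other chord meets that quadrilateral. A *saddle move* replaces these two sides by the other two. Table 1 lists six such moves. They return the initial family to itself, and we keep that family constant for $0\le t\le t_1$.

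| Interval | Initial chords | First move | Second move |
|---|---|---|---|
| $[t_1,t_2]$ | $12,34,56,78$ | $12,34\to14,23$ | $56,78\to58,67$ |
| $[t_2,t_3]$ | $14,23,58,67$ | $14,58\to18,45$ | $23,67\to27,36$ |
| $[t_3,1]$ | $18,27,36,45$ | $18,27\to12,78$ | $36,45\to34,56$ |

*Table 1. The twelve chords are the edges of a cube, and the six moves are its faces.*

**Lemma 3.1.** *The moves in Table 1 trace out an embedded eight-holed sphere in $\Delta\times S^1$. The three initial families have no chord in common. In each of the three intervals, each of the eight points takes part in exactly one move.*

*Proof.* The last two claims can be read from the table. The trace is an embedded surface with eight boundary circles. Its projection to $S^1$ has six saddles and no other critical points, so its Euler characteristic is $-6$. Every component meets the boundary, and the twelve chords form a connected graph, so the trace is connected. Capping its boundary gives a connected closed surface of Euler characteristic $2$. ∎

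**Lemma 3.2.** *There is an open book $(F^\circ,g^\circ)$ with a sphere system in each of the following cases:*

- *(a) $F^\circ$ is a disk with 24 holes, and $g^\circ$ is a product of 21 right-handed Dehn twists;*
- *(b) $F^\circ$ has genus 24 and connected boundary, and $g^\circ$ is a product of 45 right-handed Dehn twists.*

*Both are obtained by positive stabilizations from a disk with three holes and identity monodromy. In particular, both support the standard tight contact structure on $\#^3(S^1\times S^2)$.*

*Proof.* Place three disjoint copies of $\Delta$ inside a large disk, and let $X$ consist of their marked points. At each $x\in X$, remove a small open disk externally tangent at $x$ to the copy of $\Delta$. Call the result $F^\circ$.

Three copies of the surface in Lemma 3.1 form a sphere system for $(F^\circ,\mathrm{id})$. Indeed, (S1) holds because the arcs of $A_i$ join the holes in disjoint pairs. Conditions (S2) and (S3) follow from Lemma 3.1, since $a_i(x)$ and $a_{i+1}(x)$ are adjacent sides of a quadrilateral.

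Choose disjoint arcs $r_x$ from the holes to the outer boundary, avoiding the copies of $\Delta$. Choose a spanning tree in each of the three cube graphs. An edge $e=xy$ of this forest is a chord in one of $A_1,A_2,A_3$, say $A_i$. Let $k_e$ be the frontier of a thin neighborhood of that chord and its two holes. Then $k_e$ misses $A_i$, crosses $r_x$ and $r_y$ once each, and misses every other $r_z$.

Reglue along $F_{t_3}$, $F_{t_2}$ and $F_{t_1}$, in that order, by the twists $D_{k_e}$ belonging to each page. By (O2), the resulting open book has a sphere system. Its monodromy is a product of the 21 twists $D_{k_e}$, each occurring once.

If $x$ is a leaf of the forest, with edge $e$, then $k_e$ is the only twisting curve that meets $r_x$. After a cyclic permutation of the product, we may therefore destabilize by cutting along $r_x$ and deleting $D_{k_e}$. Repeating this 21 times leaves a disk with three holes and identity monodromy. This proves (a).

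By (S1), any two boundary components can be joined by an arc missing $A_1$. Positive stabilization along such an arc is an instance of (O1) followed by an instance of (O2). It reduces the number of boundary components by one. Doing this 24 times gives (b). ∎

For the rest of this section, fix $(F^\circ,g^\circ)$ as in (a) or (b). The set $X$ divides the boundary components that it meets into 24 segments. For each segment $s$, choose an open book $(T_s,g_s)$. We require that no $T_s$ is a disk and that at least one has positive genus. Let $(F,g)$ be the boundary connected sum obtained by attaching each $T_s$ along an interval inside $s$. Then $(F,g)$ has a sphere system, $A_1,\dots,A_4$ lie in $F^\circ$, and $\chi(F)\le-47$.

Let $\partial_XF$ be the union of the boundary components meeting $X$, and put $\Gamma_i=\partial_XF\cup A_i$. Let $Y_i$ be the closure of the complement of a regular neighborhood of $\Gamma_i$. By (S1) it is connected. It has positive genus, and $\chi(Y_i)=\chi(F)+12$.

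Every complementary piece of $\operatorname{fr}Y_i$ has negative Euler characteristic. Hence $Y_i$ straightens to a subsurface in the sense of Section 2.3. Note that $Y_4=g^{-1}(Y_1)$. We also put $Y_0=g(Y_3)$.

**Lemma 3.3.** *For $0\le i\le3$, no vertex of $\mathcal{AC}(F)$ misses both $Y_i$ and $Y_{i+1}$.*

*Proof.* The case $i=0$ is the image under $g$ of the case $i=3$, so assume $i\ge1$. Regard $\Gamma_i$ and $\Gamma_{i+1}$ as graphs with vertex set $X$. They share 24 *boundary edges* $e_s$, one passing through each $T_s$. Each graph also has twelve pairwise disjoint *arc edges*.

Suppose $v$ misses both subsurfaces. We claim that some cyclically reduced edge loop $\omega$ in $\Gamma_i$ contains an arc edge and is freely homotopic in $F$ into $\Gamma_{i+1}$.

If $v$ is a curve, take a cyclically reduced loop in $\Gamma_i$ homotopic to $v$. It contains an arc edge because $v$ is essential and non-peripheral. If $v$ is an arc, homotope it, sliding its endpoints, to a reduced path $p$ in $\Gamma_i$ that begins and ends with arc edges. Put $\omega=p\,\delta\,p^{-1}\delta'$, where $\delta$ and $\delta'$ go once around the boundary components at the two ends. Since $v$ can also be homotoped into $\Gamma_{i+1}\supset\partial_XF$, so can $\omega$. This proves the claim.

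Let $\omega'$ be a cyclically reduced loop in $\Gamma_{i+1}$ freely homotopic to $\omega$. List the directed boundary edges of $\omega$ in cyclic order. The list is nonempty. For consecutive entries $\epsilon,\epsilon'$, let $x$ be the end of $\epsilon$ and $y$ the start of $\epsilon'$. There are two possibilities:

- $x=y$, and $\omega$ passes directly from $\epsilon$ to $\epsilon'$;
- $x\ne y$, and $\omega$ follows a single arc edge from $x$ to $y$.

In neither case is $\epsilon'$ the reverse of $\epsilon$. The same description applies to $\omega'$.

Now collapse $F^\circ$ to a point. The quotient has fundamental group the free product of the groups $\pi_1(T_s)$. Arc edges become trivial, and $e_s$ becomes a boundary element $w_s\in\pi_1(T_s)$, which has infinite order. The two lists thus spell cyclically reduced words in the letters $w_s^{\pm1}$, and these words are conjugate in the free product.

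Distinct powers of $w_s$ are not conjugate in the free group $\pi_1(T_s)$. The conjugacy theorem for free products therefore shows that the two lists agree up to cyclic permutation. Since $\omega$ contains an arc edge, some consecutive pair has $x\ne y$. These two points are then joined by an arc of $A_i$ and by an arc of $A_{i+1}$, contrary to (S2). ∎

### 3.2. Monodromies

The next lemma is a ping-pong argument for subsurface projections, in the spirit of [Be] and [CLM]. Its use of intersection counts is modeled on Leininger's proof of Behrstock's inequality; see [Ma].

**Lemma 3.4.** *Let $h$ be an automorphism of $F$, let $R\ge14$, and let $(Z_k)_{k\in\mathbb Z}$ be subsurfaces such that:*

1. *$Z_{k+6}=h^{-1}(Z_k)$ for all $k$;*
2. *no vertex misses both $Z_{2j}$ and $Z_{2j+1}$, for any $j$;*
3. *for each $k$ there are $b_k^\pm\in\pi_{Z_k}(\operatorname{fr}Z_{k\pm1})$ with $d(b_k^-,b_k^+)\ge R$ in $\mathcal{AC}(Z_k)$.*

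*Then $d(v,h^q(v))\ge3q-1$ for every vertex $v$ of $\mathcal{AC}(F)$ and every $q\ge1$. Moreover, $h$ is pseudo-Anosov, with stretch factor at least $((R-6)/4)^6$.*

*Proof.* Write $m_k=m_k(v)=m(v,Z_k)$, and let $x$ range over the $m_k$ pieces of $v$ in $Z_k$. By (2.4),
$$\sum_x i(x,b_k^\pm)\le 2m_{k\pm1}.\tag{3.1}$$
By (2.2) and hypothesis (3), each piece satisfies $i(x,b_k^-)+i(x,b_k^+)\ge(R-2)/2$. Summing gives
$$m_{k-1}+m_{k+1}\ \ge\ \frac{R-2}{4}\,m_k\ \ge\ 3m_k.\tag{3.2}$$
In particular, $(m_k)$ is a convex sequence of nonnegative integers. It attains its minimum on a nonempty interval $I(v)\subset\mathbb Z$.

Call the sets $\{2j-1,2j\}$ *blocks*. If the minimum is zero, then $I(v)$ lies in one block by hypothesis (2). If it is positive, then $I(v)$ has at most two elements by (3.2). Say that $v$ *occupies* $k$ if $m_k(v)=0$ or $I(v)=\{k\}$. The indices occupied by any one vertex lie in a single block.

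Let $v_0,\dots,v_\ell$ be a path from $v$ to $h^{-q}(v)$, and choose $p\in I(v)$. By hypothesis (1), $p+6q\in I(v_\ell)$. In particular, $\ell\ge1$. We claim that every $k$ with $p<k<p+6q$ is occupied by a vertex of the path.

Suppose $k$ is not. Then each $v_j$ has $m_k(v_j)>0$, and we can choose $p_j\in I(v_j)\smallsetminus\{k\}$, with $p_0=p$ and $p_\ell=p+6q$. For some $j$ we have $p_j<k<p_{j+1}$. By convexity,
$$m_{k-1}(v_j)\le m_k(v_j),\qquad m_{k+1}(v_{j+1})\le m_k(v_{j+1}).$$
Averaging in (3.1) gives $x\in\pi_{Z_k}(v_j)$ and $x'\in\pi_{Z_k}(v_{j+1})$ with $i(x,b_k^-)\le2$ and $i(x',b_k^+)\le2$. Since $v_j$ and $v_{j+1}$ are adjacent, (2.2) yields
$$d(b_k^-,b_k^+)\le5+1+5<R.$$
This contradiction proves the claim.

The $6q-1$ indices in the claim meet at least $3q$ blocks. Thus $\ell+1\ge3q$, which is the distance bound. It follows that no nonzero power of $h$ fixes a vertex, so $h$ is pseudo-Anosov.

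Finally, let $v$ be a curve. For $k>\max I(v)$ we have $m_k>0$ and $m_{k-1}\le m_k$. Hence (3.2) gives $m_{k+1}\ge\frac{R-6}{4}m_k$. For large $q$ we have $i(h^q(v),\operatorname{fr}Z_0)=2m_{6q}(v)$. The exponential growth rate of this intersection number is the stretch factor [FM, Chapter 14], and the last assertion follows. ∎

We now define the monodromies. For $i=1,2,3$, choose a nonseparating curve $z_i$ in $Y_i$. By (S1), there is a simple closed curve $c_i$ that crosses $z_i$ once and crosses $A_i$ exactly once, on an arc belonging to $P_i$. Let $f_i$ be an automorphism supported in $Y_i$, away from $A_i$, whose restriction to $Y_i$ is pseudo-Anosov. For $n\ge1$, put
$$u_i=f_i^n(c_i),\qquad \varphi_i=D_{u_i}=f_i^nD_{c_i}f_i^{-n},\qquad h_n=g\,\varphi_3\varphi_2\varphi_1.$$
The curve $u_i$ meets $A_i$ in the same single point as $c_i$.

**Lemma 3.5.** *For all sufficiently large $n$, the four translation distances of $h_n$ in (2.1) equal $3$. These maps are pseudo-Anosov, and their stretch factors tend to infinity with $n$.*

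*Proof.* We first show that the frontier of each of
$$Y_{i-1},\qquad Y_{i+1},\qquad D_{c_i}(Y_i),\qquad D_{c_i}^{-1}(Y_i)$$
has nonempty projection to $Y_i$.

The first two subsurfaces differ from $Y_i$ by Lemma 3.3, since the arcs of $A_i$ miss $Y_i$. The last two differ from $Y_i$ because $D_{c_i}^{\pm1}(z_i)$ has nonzero algebraic intersection with an arc of $A_i$. All these subsurfaces have area $2\pi(|\chi(F)|-12)$, which is more than half the area of $F$. So each meets the interior of $Y_i$. If its frontier avoided that interior, it would contain $Y_i$, and equality of areas would force it to equal $Y_i$. The projections are therefore nonempty.

Put $\psi_0=\mathrm{id}$ and $\psi_i=\varphi_i\cdots\varphi_1$. For $i=1,2,3$, define
$$Z_{2i-1}=\psi_{i-1}^{-1}(Y_i),\qquad Z_{2i}=\psi_i^{-1}(Y_i),$$
and extend the sequence by $Z_{k+6}=h_n^{-1}(Z_k)$. Then $Z_0=Y_0$ and $Z_7=\psi_3^{-1}(Y_4)$. Since $f_i$ preserves $Y_i$, we obtain
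$$\psi_{i-1}(Z_{2i-2},Z_{2i-1},Z_{2i})=\big(Y_{i-1},\ Y_i,\ f_i^nD_{c_i}^{-1}(Y_i)\big),$$
$$\psi_i(Z_{2i-1},Z_{2i},Z_{2i+1})=\big(f_i^nD_{c_i}(Y_i),\ Y_i,\ Y_{i+1}\big).$$

Hypothesis (1) of Lemma 3.4 holds by definition. Hypothesis (2) follows from the second formula and Lemma 3.3. In each of the six triples, one outer frontier projects to a fixed nonempty subset of $\mathcal{AC}(Y_i)$. The other projects to the image under $f_i^n$ of a fixed nonempty subset. By (2.3), hypothesis (3) holds for any given $R$ once $n$ is large. Lemma 3.4 now gives $\bar d_{\mathcal{AC}}(h_n)\ge3$, as well as the last sentence of the statement.

For the upper bound, choose $x\in X$ that is not an endpoint of any of the three arcs used to define $c_1,c_2,c_3$. Write $a_i=a_i(x)$. These arcs are essential by (S1), and $\varphi_i(a_i)=a_i$. By (S3), consecutive terms of
$$a_1,\qquad \psi_1^{-1}(a_2),\qquad \psi_2^{-1}(a_3),\qquad \psi_3^{-1}(a_4)=h_n^{-1}(a_1)$$
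can be made disjoint. Thus $d_{\mathcal A}(h_n)\le3$, and (2.1) completes the proof. ∎

### 3.3. Manifolds

Let $(M,\xi)$ be the connected sum of the contact manifolds supported by the 24 open books $(T_s,g_s)$.

**Lemma 3.6.** *For every $n$, the manifold $M(F,h_n)$ is orientation-preservingly homeomorphic to $M$. If $\xi$ is tight, the contact structure supported by $(F,h_n)$ is contactomorphic to $\xi$.*

*Proof.* By Lemma 3.2, the manifold $W=M(F,g)$ is $M\,\#\,\big(\#^3(S^1\times S^2)\big)$. Cap off the surfaces $P_i$ with meridian disks of the binding, giving disjoint spheres $\Sigma_1,\Sigma_2,\Sigma_3\subset W$. Place $u_i$ in the page $F_{t_i}$. It meets $\Sigma_i$ transversely once and misses the other two spheres. The manifold $M(F,h_n)$ is obtained from $W$ by integral surgery on $u_1\cup u_2\cup u_3$.

The sets $\Sigma_i\cup u_i$ have disjoint regular neighborhoods $V_i$. Each $V_i$ is a punctured $S^1\times S^2$ in which $u_i=S^1\times\{\mathrm{pt}\}$. Replacing the $V_i$ by balls gives a manifold $W'$ with
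$$W=W'\,\#\,\big(\#^3(S^1\times S^2)\big).$$
Every integral surgery on $S^1\times\{\mathrm{pt}\}$ in $S^1\times S^2$ gives $S^3$. Hence $M(F,h_n)\cong W'$. By uniqueness of oriented prime decompositions [Mi], $W'\cong M$.

Now suppose $\xi$ is tight. Connected sums of tight structures are tight [Co], so $(F,g)$ supports a tight structure. Perform the surgeries one at a time, beginning with $u_3$. Each $u_i$ crosses an arc once and so is homologically nontrivial. Each surgery is therefore Legendrian.

At a given step, make $\partial V_i$ convex. By tightness, it splits the contact manifold as a connected sum of two tight manifolds. One summand is $S^1\times S^2$, whose unique tight structure is Stein fillable. Legendrian surgery turns this summand into a Stein fillable $S^3$, which is the standard one. (See [Ge] for these results of Eliashberg.) Thus the surgery removes one standard $S^1\times S^2$ summand and preserves tightness.

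It follows that $(M,\xi)$ and the tight contact manifold supported by $(F,h_n)$ become contactomorphic after adding three standard copies of $S^1\times S^2$ to each. The prime summands of a tight contact 3-manifold are unique up to order and contactomorphism [DG]. Hence the two are contactomorphic. ∎

*Proof of Theorem 1.1.* Use case (b) of Lemma 3.2, and choose the 24 summands as follows.

- One is an open book for $M$ with connected binding and genus $\gamma_1\ge1$, supporting $\xi$ if $\xi$ is given.
- One is the open book of the positive $(2,2k+1)$ torus knot, where $k\ge1$.
- The other 22 are open books of the right-handed trefoil.

Then $F$ has connected boundary and genus $\gamma=46+\gamma_1+k$. By Lemmas 3.5 and 3.6, for large $n$ the binding of $(F,h_n)$ is a fibered knot in $M$ with the required translation distances and contact structure. It is hyperbolic because $h_n$ is pseudo-Anosov [Th2].

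The Thurston norm of a hyperbolic knot exterior is nondegenerate, so the exterior has only finitely many fibrations with fiber $F$, up to isotopy [Th1]. Since the stretch factors of the $h_n$ are unbounded, infinitely many inequivalent knots occur.

For $S^3$, take the first summand to be another right-handed trefoil. Then $\gamma=47+k$, and $h_n$ is a product of $45+2(\gamma-24)+3=2\gamma$ right-handed Dehn twists. ∎

*Proof of Theorem 1.4.* Use case (a) of Lemma 3.2. Take 23 summands to be positive Hopf bands and one to be the open book of the positive $(2,2\gamma+1)$ torus knot. Then $F$ has genus $\gamma$, and Lemmas 3.5 and 3.6 apply. The co-core of a stabilizing handle is a clean essential arc, so an open book of translation distance three does not destabilize. ∎

## 4. Upper Bounds and Clean Arcs

The upper bounds in Corollary 1.2 rest on three known results. Let $K\subset M$ be a fibered knot with fiber $F$ of genus $\gamma$ and monodromy $h$.

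- **Cengiz [Ce].** Suppose $\gamma\ge2$. If $M=S^3$, then $d_{\mathcal{AC}}(h)\le3$. In general, if $d_{\mathcal{AC}}(h)$ exceeds a constant depending only on the Heegaard genus of $M$, then the Heegaard surface formed by two pages has minimal genus.
- **Futer–Schleimer [FS, Theorem 1.2].** There is $c>0$, depending only on $\chi(F)$, with the following property. If $h$ is pseudo-Anosov, then the maximal cusp torus of $M\smallsetminus K$ has area at least $c\,\bar d_{\mathcal A}(h)$. Its height, measured perpendicular to $\partial F$, satisfies the same bound.
- **Futer–Kalfagianni–Purcell [FKP, Theorem 1.1].** Filling a one-cusped hyperbolic manifold of volume $V$ along a slope of length $L>2\pi$ gives a hyperbolic manifold of volume at least $(1-(2\pi/L)^2)^{3/2}\,V$.

*Proof of Corollary 1.2.* Theorem 1.1 gives $t(M)\ge3$. The genus one fibered knots in $S^3$ are the trefoils and the figure-eight knot, which have clean arcs. Together with Cengiz's bound, this gives $t(S^3)=3$.

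For general $M$, Cengiz's theorem bounds $d_{\mathcal{AC}}(h)$ unless $\gamma=1$ or $2\gamma$ is the Heegaard genus of $M$. So we may fix $F$. A reducible map has $d_{\mathcal{AC}}\le1$, and there are finitely many periodic maps up to conjugacy and free isotopy. We may therefore assume that $h$ is pseudo-Anosov.

The meridian of $K$ crosses $\partial F$ once, so its length is at least the height of the cusp. If $c\,\bar d_{\mathcal A}(h)\ge4\pi$, it follows that $M$ is hyperbolic. The volume of a cusp is half the area of its boundary, so in this case
$$\operatorname{vol}(M)\ge\left(\tfrac34\right)^{3/2}\frac c2\,\bar d_{\mathcal A}(h).$$
In either case, $\bar d_{\mathcal A}(h)$ is bounded in terms of $M$.

The arc graph is Gromov hyperbolic [HPW]. Hence $d_{\mathcal A}(h)-\bar d_{\mathcal A}(h)$ is bounded independently of $h$ [CDP, Chapter 10]. By (2.1), $d_{\mathcal{AC}}(h)$ is bounded. ∎

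*Proof of Corollary 1.3.* (1) Put an essential arc $\alpha$ and its image in minimal position, with $j$ crossings. Since $d_{\mathcal{AC}}(h)=3$, no essential, non-peripheral curve misses both. They therefore cut $F$ into disks. Cutting along $\alpha$ and then along the $j+1$ segments of $h(\alpha)$ gives a surface of Euler characteristic $(1-2\gamma)+1+(j+1)$. This is at least one, so $j\ge2\gamma-2$.

(2) We recall the argument behind the bound of [SY]. Suppose $F$ is a Murasugi sum of $F_1$ and $F_2$, neither a disk. Then both are fibers, and we may write $h=\phi_1\phi_2$ with $\phi_i$ supported in $F_i$ [Ga]. We have $H_1(F)=H_1(F_1)\oplus H_1(F_2)$ with both summands nonzero, so each $F_i$ has a frontier arc that is essential in $F$.

Choose such an arc $\alpha$ for $F_2$ and such an arc $\beta$ for $F_1$. Both $\alpha$ and $h(\alpha)=\phi_1(\alpha)$ lie in $F_1$, while $\beta$ can be pushed off $F_1$. Hence $d_{\mathcal A}(h)\le2$, a contradiction.

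(3) By [BIRS, Theorem 5], a generalized crossing change between fibered knots of equal genus in $S^3$ is a twist around an arc in the fiber whose interior meets that of its image at most once. By (1), this arc is inessential. The crossing circle then bounds a disk in the complement of $K$, so the change is nugatory. ∎
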